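\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\uu{\mathbf u}
\def\ww{\mathbf w}
\def\yy{\mathbf y}
\def\cc{\mathbf c}
\def\kk{\mathbf k}
\def\CR{\mathrm{cr}}
\def\RT{\mathrm{RT}}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\title{Sequences over a fixed alphabet: the set of critical exponents and the number of threshold words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every real number greater than or equal to Dejean's repetition threshold $\RT(d)$ is the critical exponent of a sequence over $d$ letters. This was conjectured by Currie and Rampersad and was known for $d\leq 3$. For $d\geq 3$, the sequence can be chosen uniformly recurrent. The proof combines a gluing argument, which applies to any power-free language of exponential growth, with an explicit construction of threshold sequences. The construction gives a computer-free proof of Dejean's theorem for all $d\geq 12$ and, together with a result of Rao, settles Ochem's conjecture on letter frequencies for all $d\geq 9$. We also show that the growth rate of the language of threshold words is at least $2^{1/5}-o(1)$ as $d\to\infty$.
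\end{abstract}

\noindent\textbf{Keywords:} critical exponent, repetition threshold, Dejean's theorem, threshold word, growth rate, letter frequency

\section*{Introduction}

We ask which real numbers occur as the critical exponent of a sequence over a given finite alphabet. The smallest possible value over $d$ letters is the repetition threshold $\RT(d)$. Dejean's theorem states that
$$
\RT(2)=2,\qquad \RT(3)=\tfrac74,\qquad \RT(4)=\tfrac75,\qquad \RT(d)=\tfrac{d}{d-1}\ \text{ for } d\geq 5.
$$
It is the joint achievement of Thue, Dejean \cite{De}, Pansiot \cite{Pa}, Moulin Ollagnier \cite{MO}, Mohammad-Noori and Currie \cite{MoCu}, Carpi \cite{Ca}, Currie and Rampersad \cite{CuRa11}, and Rao \cite{Rao}. Our motivation is a conjecture of Currie and Rampersad \cite{CuRa08}, according to which the threshold is the only restriction: every real $\alpha\geq\RT(d)$ should be the critical exponent of a sequence over $d$ letters.

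Krieger and Shallit \cite{KrSh} showed that every $\alpha>1$ is a critical exponent over a sufficiently large alphabet. The conjecture was proved for $d=2$ in \cite{CuRa08} and for $d=3$ by Vaslet \cite{Va}. To our knowledge, it has remained open for every $d\geq 4$. In restricted classes of sequences, the analogous statement may fail. Dvo\v{r}\'akov\'a, Medkov\'a, and Pelantov\'a \cite{DvMePe} found that the critical exponents of complementary symmetric Rote sequences start at $2+\frac1{\sqrt2}$, but omit the intervals $\bigl(2+\frac1{\sqrt2},3\bigr)$ and $\bigl(3+\frac5{11},\frac72\bigr)$.

In this paper, we prove the conjecture for all $d$, see Theorem~\ref{T_main}. We first show that if exponentially many words avoid exponents greater than $\rho$, then every $\alpha>\rho$ is the critical exponent of a uniformly recurrent sequence over the same alphabet, see Theorem~\ref{T_soft}. This step uses no information on the structure of the words.

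We then need exponentially many \emph{threshold words}, i.e., words avoiding exponents greater than $\RT(d)$. They were provided by Ochem \cite{Oc06} for $d=3,4$, by Kolpakov and Rao \cite{KoRa} for $5\leq d\leq 10$, by Tunev and Shur \cite{TuSh} for odd $d$ from $7$ to $101$, and by Currie, Mol, and Rampersad \cite{CuMoRa} for $d\geq 27$; see also \cite{Tu}. We use these results only for $d\leq 11$. For all $d\geq 12$ we give a single explicit construction, see Theorem~\ref{T_explicit}. It can be checked by hand, whereas the original proofs of Dejean's theorem for $12\leq d\leq 26$ rest on computer searches.

Our construction has two further consequences. Ochem \cite{Oc07} conjectured that a threshold sequence can have a letter of frequency $\frac1{d+1}$ if $d\geq5$, and a letter of frequency $\frac1{d-1}$ if $d\geq 6$. Rao \cite{Rao} verified this for $9\leq d\leq 38$, and we obtain all larger $d$, see Corollary~\ref{C_Ochem}. Next, Shur and Gorbunova \cite{ShGo} conjectured that the growth rates of the languages of threshold words converge to a constant close to $1.242$ as $d\to\infty$, while the lower bounds from \cite{CuMoRa} tend to $1$. We do not prove the convergence, but we show that the lower limit is at least $2^{1/5}\approx1.149$, see Theorem~\ref{T_growth}.

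We build on Pansiot's description of threshold words \cite{Pa}, in the geometric form given to it in \cite{ShGo}. The strategy of steering a threshold sequence by an auxiliary sequence over a smaller alphabet goes back to Carpi \cite{Ca}. Our main device is to let many letters occur periodically, which excludes all short repetitions at once.

Section~\ref{S_prel} fixes the terminology. In Section~\ref{S_glue}, we find power-free blocks that can be concatenated almost freely, and in Section~\ref{S_soft} we arrange them into a sequence with a prescribed critical exponent. Sequences with periodically occurring letters are introduced in Section~\ref{S_regular} and used to construct threshold sequences in Section~\ref{S_explicit}. The conjecture is deduced in Section~\ref{S_main}. Section~\ref{S_growth} deals with growth rates.

\section{Preliminaries}\label{S_prel}

Let $\A$ be a finite alphabet. The length of a word $v\in\A^*$ is denoted by $|v|$. One-sided sequences are written in bold, $\uu=u_0u_1u_2\cdots$. All intervals of positions consist of integers, and $u_J$ is the factor of $\uu$ occupying the interval $J$. A sequence is \emph{uniformly recurrent} if each of its factors occurs infinitely often with bounded gaps. For an integer $i\geq1$, we denote by $\nu(i)$ the largest $v$ such that $2^v$ divides $i$.

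A word of length $m$ with a period $p\leq m$ has the \emph{exponent} $m/p$. The \emph{critical exponent} $\CR(\uu)$ is the supremum of the exponents of factors of $\uu$. A word or a sequence is \emph{$\rho^+$-free} if none of its factors has an exponent greater than $\rho$. The $\RT(d)^+$-free words and sequences over $d$ letters are called \emph{threshold} words and sequences.

\begin{defi}
A non-empty finite interval $J$ is a \emph{match with the period} $p\geq1$ in $\uu$ if $u_i=u_{i+p}$ for all $i\in J$.
\end{defi}

Such a match corresponds to a factor of length $p+|J|$ with the period $p$, so $\CR(\uu)=1+\sup |J|/p$. For $d\geq5$, a match in a sequence over $d$ letters is called \emph{forbidden} if $|J|>p/(d-1)$. Threshold sequences are exactly those without a forbidden match.

If $T(m)$ is the number of $\rho^+$-free words of length $m$ over $\A$, then $T$ is submultiplicative, and so the \emph{growth rate} $\lim T(m)^{1/m}$ exists. If it exceeds $1$, we say that there are \emph{exponentially many} such words. We will use the following published results.

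\begin{thm}[\cite{Oc06,KoRa,TuSh}]\label{T_known}
For each $d$ with $3\leq d\leq 11$, there are exponentially many threshold words over $d$ letters.
\end{thm}

The facts from ergodic theory used in the next section can be found in \cite{Pe}.

\section{Gluing of power-free sequences}\label{S_glue}

Throughout this section, we assume that $\rho>1$ and that there are exponentially many $\rho^+$-free words over $\A$. Our aim is to find arbitrarily many $\rho^+$-free blocks whose concatenation raises the exponent only slightly.

Let $X\subset\A^\Z$ be the set of two-sided $\rho^+$-free sequences and let $\sigma$ be the shift. By compactness, for each $m$ there is $R$ such that the central factor of length $m$ of any $\rho^+$-free word of length $m+2R$ occurs in $X$. Hence the factors of $X$ have the same growth rate as all $\rho^+$-free words, and $X$ has positive topological entropy. By the variational principle, there is an ergodic invariant probability measure $\mu$ on $X$ with entropy $h>0$.

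For a word $z$, we put $[z]=\{x\in X: x_{[0,|z|)}=z\}$. If $\mu[z]>0$, then $\mu_z$ denotes $\mu$ conditioned on $[z]$. For $\eta>0$ and $L\geq1$, let
$$
\Gamma(\eta,L)=\bigl\{x\in X:\ \bigl|\log\mu[x_{[0,m)}]+hm\bigr|\leq\eta\max(m,L)\ \text{ for all } m\geq0\bigr\}.
$$
The Shannon--McMillan--Breiman theorem implies that $\mu(\Gamma(\eta,L))\to1$ as $L\to\infty$.

\begin{lem}\label{L_predict}
Let $0\leq a<b$ and let $F:\A^a\to\A^{b-a}$ be any mapping. Then
$$
\mu\bigl\{x\in\Gamma(\eta,L): x_{[a,b)}=F(x_{[0,a)})\bigr\}\leq\exp\bigl(-h(b-a)+2\eta\max(b,L)\bigr).
$$
\end{lem}

\begin{proof}
The set is covered by those cylinders $[vF(v)]$, $v\in\A^a$, which meet $\Gamma(\eta,L)$. For each of them, the ratio $\mu[vF(v)]/\mu[v]$ is at most the right-hand side. It remains to sum over $v$.
\end{proof}

For $x,y\in X$, we denote by $x*y$ the sequence that coincides with $x$ at negative positions and with $y$ at the other positions.

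\begin{lem}\label{L_glue}
For all $\varepsilon,\delta\in(0,1)$ there is a word $z$ with $\mu[z]>0$ and the following property. If $x$ and $y$ are independent with the distribution $\mu_z$, then $x*y$ is $(\rho+\varepsilon)^+$-free with probability greater than $1-\delta$.
\end{lem}

\begin{proof}
Put $C=\rho+2$ and $\eta=h\varepsilon/(4C)$. Suppose that $x,y\in X$ agree on $[0,L)$ and that $x*y$ is not $(\rho+\varepsilon)^+$-free. Then $x*y$ has a period $p$ on an interval $[c,b)$ of length $\lfloor(\rho+\varepsilon)p\rfloor+1\leq Cp$. The sequence $x*y$ coincides with $x$ on $(-\infty,L)$ and with $y$ on $[0,\infty)$. Therefore,
$$
c<0,\qquad L<b<Cp,\qquad L-c\leq\rho p.
$$
The number $a=b-\lceil\varepsilon p\rceil$ thus satisfies $a\geq L$ and $a-p\geq c$. Consequently, $y_{[a,b)}$ is determined by $p$, $x$, and $y_{[0,a)}$.

Now we choose $y$ with the distribution $\mu$ and, for each $z\in\A^L$ with $\mu[z]>0$, a sequence $x^z$ with the distribution $\mu_z$, all independently. Let $x=x^z$ for $z=y_{[0,L)}$. Once the family $(x^z)$ is fixed, $x$ is a function of $y_{[0,a)}$. By Lemma~\ref{L_predict}, the probability that $y\in\Gamma(\eta,L)$ and that the above situation occurs with given $p$ and $b$ is at most $\exp(-h\varepsilon p/2)$. Hence $x*y$ fails to be $(\rho+\varepsilon)^+$-free with probability at most
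$$
1-\mu(\Gamma(\eta,L))+\sum_{p>L/C}Cp\,\exp(-h\varepsilon p/2),
$$
which is less than $\delta$ for large $L$. This probability is the average, with the weights $\mu[z]$, of the failure probabilities of the individual words $z$. One of them is therefore less than $\delta$.
\end{proof}

\begin{prop}\label{P_blocks}
Let $\B$ be a finite alphabet and let $\varepsilon\in(0,1)$. For every sufficiently large $N$ there is a morphism $\psi:\B^*\to\A^*$ with the following properties.
\begin{enumerate}
\item For each $a\in\B$, the word $\psi(a)$ is $\rho^+$-free and $N\leq|\psi(a)|<2N$.
\item For distinct $a,b\in\B$, the word $\psi(ab)$ is $(\rho+\varepsilon)^+$-free.
\item Every word of length $\lceil\varepsilon N\rceil$ has, in total, at most one occurrence in the words $\psi(a)$, $a\in\B$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $z$ from Lemma~\ref{L_glue} with $\delta=1/(2(\#\B)^2)$ and denote by $\chi$ the indicator function of $[z]$. Consider a random pair $(x,m)$, where $x$ has the distribution $\mu$ and $m$ is independent and uniform in $[N,2N)$, and condition it on the event that both $x$ and $\sigma^mx$ lie in $[z]$. After the conditioning, the densities of $x$ and of $\sigma^mx$ with respect to $\mu$ are proportional to
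$$
\chi\cdot\frac1N\sum_{i=N}^{2N-1}\chi\circ\sigma^{i}\qquad\text{and}\qquad \chi\cdot\frac1N\sum_{i=N}^{2N-1}\chi\circ\sigma^{-i},
$$
respectively. By the mean ergodic theorem, both averages tend to $\mu[z]$ in $L^1(\mu)$. Thus both distributions tend to $\mu_z$ in total variation as $N\to\infty$.

Let $(x^a,m_a)$, $a\in\B$, be independent copies of the conditioned pair, and put $\psi(a)=x^a_{[0,m_a)}$. Item 1 always holds. Since $\psi(ab)$ is a factor of $(\sigma^{m_a}x^a)*x^b$, Item 2 fails with probability at most $\frac12+o(1)$.

It remains to show that, with probability $1-o(1)$, no word of length $k=\lceil\varepsilon N\rceil$ occurs twice in the words $x^a_{[0,2N)}$. As $\mu_z$ has a bounded density with respect to $\mu$, it suffices to prove this for independent sequences $x^a$ with the distribution $\mu$. Suppose that $x^a_{[i,i+k)}=x^b_{[j,j+k)}$, where $b\neq a$ or $j<i$. Then $x^a_{[i,i+k)}$ is determined by $b$, $j$, $x^a_{[0,i)}$, and the sequences other than $x^a$. We apply Lemma~\ref{L_predict} with $L=2N$ and $\eta=h\varepsilon/8$ and sum over $a,b,i,j$. The total probability is at most
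$$
\#\B\,\bigl(1-\mu(\Gamma(\eta,2N))\bigr)+(2N\#\B)^2\exp(-h\varepsilon N/2)=o(1).\qedhere
$$
\end{proof}

The next lemma says that every repetition of a large exponent in $\psi(\ww)$ comes from a repetition in $\ww$. The factor $\psi(w_i)$ of $\psi(\ww)$ will be called the \emph{block} $i$.

\begin{lem}\label{L_sync}
Let $\psi$ be as in Proposition~\ref{P_blocks}, where $3\lceil\varepsilon N\rceil\leq\frac{\rho-1}{\rho}N$. Let $\ww$ be a sequence over $\B$ in which adjacent letters are distinct. If $J$ is a match with a period $P$ in $\psi(\ww)$ and $|J|>(\rho-1+\varepsilon)P$, then $\ww$ has a match $I$ with a period $p$ such that
$$
P=|\psi(w_{[i,i+p)})|\ \text{ for all } i\in I\qquad\text{and}\qquad |J|\leq|\psi(w_I)|+4N.
$$
\end{lem}

\begin{proof}
Put $k=\lceil\varepsilon N\rceil$. By Item 2, the factor of length $P+|J|$ given by $J$ does not lie within two consecutive blocks. Hence $P+|J|>N$, and so $|J|>\frac{\rho-1}{\rho}N\geq3k$. A subinterval of $J$ of length $3k$ crosses at most one boundary between blocks, and the same holds for its translate by $P$. Thus $J$ has a subinterval $J_0$ of length $k$ such that $J_0$ lies in a single block $i$ and $J_0+P$ lies in a single block $i+p$. By Item 3, we have $w_i=w_{i+p}$, and these two blocks start at the distance $P$.

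If $J$ contains the whole block $i+1$, then the blocks $i+1$ and $i+1+p$ start with the same $k$ letters, and Item 3 gives $w_{i+1}=w_{i+1+p}$. We continue in this way to the right, and symmetrically to the left. Let $I$ consist of $i$ and the indices of all blocks contained in $J$. Then $I$ is a match with the period $p$, and $J$ is covered by the blocks from $I$ and at most two other blocks.
\end{proof}

\section{Sequences with a prescribed critical exponent}\label{S_soft}

We now apply $\psi$ to a Toeplitz sequence over a large alphabet. All its repetitions have exponents close to $1$, except for those in some long periodic stretches, whose lengths we are free to adjust.

\begin{thm}\label{T_soft}
Let $\rho>1$ and suppose that there are exponentially many $\rho^+$-free words over $\A$. Then for every real $\alpha>\rho$ there is a uniformly recurrent sequence $\uu$ over $\A$ with $\CR(\uu)=\alpha$.
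\end{thm}

\begin{proof}
We fix powers of two $M\geq\max\bigl(4,\frac{12}{\alpha-1}\bigr)$ and $\Lambda\geq M(2\alpha+1)$, and put
$$
\B=\Z_M\times\bigl(\Z_M\cup\{\square,\triangleleft,\triangleright\}\bigr).
$$
The symbols $\triangleleft$ and $\triangleright$ are called \emph{brackets}. We choose $\varepsilon>0$ with $\rho+\varepsilon<\alpha$ and $4\varepsilon\leq\frac{\rho-1}{\rho}$, and take $\psi$ from Proposition~\ref{P_blocks} with $N$ so large that Lemma~\ref{L_sync} applies.

\medskip
\noindent\emph{The construction.} We define $\ww=w_1w_2\cdots$ over $\B$. The first coordinate of $w_i$ is $i\bmod M$. The \emph{default value} of the second coordinate is $i/2^{\nu(i)}\bmod M$. Put
$$
S_1=1,\qquad P_j=2^jMS_j,\qquad Q_j=\Lambda P_j,\qquad S_{j+1}=Q_j\qquad(j\geq1).
$$
At the stage $j$, we choose an odd multiple $b_j$ of $S_j$ with $0<b_j-S_j\leq2\alpha P_j$, and denote by $I_j$ the open interval $(S_j,b_j)$. We overwrite the second coordinate of $w_i$
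\begin{itemize}
\item by $\triangleleft$ if $i\equiv S_j\pmod{Q_j}$, and by $\triangleright$ if $i\equiv b_j\pmod{Q_j}$;
\item by $\square$ if $i\bmod Q_j$ lies in $I_j$ and $i$ is divisible by $2P_j/M$.
\end{itemize}
The stage $j$ affects only positions with $S_j\leq2^{\nu(i)}<Q_j$, so different stages do not interfere.

Let $\ww^{(j)}$ be obtained by performing the first $j-1$ stages and then writing $\square$ at all multiples of $2P_j/M$. This sequence has the period $P_j$, does not depend on $b_j$, and coincides with $\ww$ on all intervals $I_j+cQ_j$, $c\in\N$. Let $\Pi_j$ be the length of the $\psi$-image of $P_j$ consecutive letters of $\ww^{(j)}$. Then $NP_j\leq\Pi_j<2NP_j$. We take for $b_j$ the largest odd multiple of $S_j$ such that
\begin{equation}\label{E_choice}
\bigl|\psi\bigl(w^{(j)}_{I_j}\bigr)\bigr|+4N\leq\alpha\Pi_j.
\end{equation}
The value $3S_j$ satisfies \eqref{E_choice}, and \eqref{E_choice} implies $b_j-S_j\leq2\alpha P_j$, as required.

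For each $i$, the letter $w_i$ is repeated at all positions $i+c2^k$, $c\in\N$, if $k$ is large enough. Hence $\ww$ is uniformly recurrent, and so is $\uu=\psi(\ww)$.

\medskip
\noindent\emph{The lower bound.} The factor $\psi(w_{I_j})$ has the period $\Pi_j$. By the maximality of $b_j$, its length exceeds $\alpha\Pi_j-8NS_j$. Since $NS_j/\Pi_j\to0$, we get $\CR(\uu)\geq\alpha$.

\medskip
\noindent\emph{The upper bound.} Suppose that $\uu$ has a match $J$ with a period $P$ and $|J|>(\alpha-1)P$. Let $I$ and $p$ be given by Lemma~\ref{L_sync}. The first coordinate shows that $M$ divides $p$. We have
\begin{equation}\label{E_long}
|I|>4p/M,
\end{equation}
since otherwise $|J|/P\leq(2N|I|+4N)/(Np)\leq12/M\leq\alpha-1$.

Put $T=2^{\nu(p)+1}/M$. By \eqref{E_long}, $|I|>2T$, and so $I$ contains an odd multiple $i$ of $T$. As $p/T$ is an odd multiple of $M/2$, the position $i+p$ is also an odd multiple of $T$, and the default values at $i$ and $i+p$ differ. Both were therefore overwritten by the same symbol, necessarily at the same stage $j$. This symbol is not a bracket: otherwise $Q_j$ would divide $p$, while $2^{\nu(p)}=MS_j/2<Q_j$. Hence it is $\square$, and $2P_j/M\leq T<b_j\leq(2\alpha+1)P_j$. It follows that $P_j$ divides $p$ and $Q_j$ does not.

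A translation by $p$ or $-p$ thus takes the position of a bracket of the stage $j$ to an odd multiple of $S_j$ which does not carry the same bracket. So neither $I$ nor $I+p$ contains a bracket of the stage $j$, and
$$
I\subset I_j+cQ_j,\qquad I+p\subset I_j+c'Q_j\qquad\text{for some } c,c'\in\N.
$$
If $c\neq c'$, then $p\geq(\Lambda-2\alpha)P_j\geq M\alpha P_j$ and $|I|\leq2\alpha P_j$, which contradicts \eqref{E_long}. If $c=c'$, then $P$ is a multiple of $\Pi_j$, and \eqref{E_choice} gives
$$
P+|J|\leq|\psi(w_{I_j})|+4N\leq\alpha\Pi_j\leq\alpha P.
$$
This contradicts the choice of $J$.
\end{proof}

\section{Sequences with periodically occurring letters}\label{S_regular}

From now on, we work at the threshold itself. In this section and the next one, we assume $d\geq12$. By Pansiot's analysis \cite{Pa}, consecutive occurrences of a letter in a threshold sequence are at the distance $d-1$, $d$, or $d+1$. We restrict the pattern of these distances further. The numbers $1$ and $-1$ are abbreviated to $+$ and $-$.

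\begin{defi}\label{D_regular}
The words
$$
({+}{-}),\qquad({+}{-}0),\qquad({+}{-}{+}{-}0),\qquad({+}{-}0{+}{-})
$$
are called \emph{segments}, and the last two are called \emph{switches}. Let $\ell\in\{d+1,d-1\}$. A sequence $\uu$ over $d$ letters is \emph{$\ell$-regular} if the following conditions hold.
\begin{enumerate}
\item For each $i$, the next occurrence of the letter $u_i$ is at the position $i+d+e_i$, where $e_0e_1e_2\cdots$ is a concatenation of segments. The first segment may start at a negative position.
\item The set of starting positions of the segments is periodic with the period $\ell$.
\end{enumerate}
The first position of each segment if $\ell=d+1$, and the second one if $\ell=d-1$, is called \emph{fixed}.
\end{defi}

A letter at a fixed position recurs exactly after $\ell$ steps. The lengths of the segments are periodic, but the types of the switches need not be.

\begin{lem}\label{L_short}
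The period of a forbidden match in an $\ell$-regular sequence equals $t\ell$ for some integer $t\geq\frac{d-1}2$.
\end{lem}

\begin{proof}
Let $\ell=d+1$. We extend the set of fixed positions periodically to $\Z$. It cuts $\Z$ into \emph{gaps} of lengths $1$, $2$, and $4$. If $i_0,i_1,i_2,\ldots$ are consecutive occurrences of a letter, we say that after $s$ steps the letter stands at the \emph{place} $i_s-s\ell$. In each step, it moves to the left by $1-e_{i_s}\in\{0,1,2\}$ places. An inspection of the four segments gives these rules:
\begin{itemize}
\item the letter at the first place of a gap jumps into the preceding gap, and the other letters of the gap remain in it;
\item the letter at the last place of a gap always moves;
\item in a gap of length $4$, one of the two middle letters moves to the first place.
\end{itemize}
For $\ell=d-1$, letters move to the right by $1+e_{i_s}$ places, and the mirror images of the rules hold. The rest of the proof applies to both cases.

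Let $J$ be a forbidden match with a period $p$. Since $p\geq d-1$, we have $|J|\geq2$. Suppose first that $J$ lies in a gap. Each letter of $u_J$ reaches its copy in $u_{J+p}$ in some number $s$ of steps, where $s(d-1)\leq p\leq s(d+1)$. As $J$ is forbidden, $s<|J|\leq4$. These ranges for $p$ are disjoint for $s\leq3$, so $s$ is the same for all the letters. Adjacent terms $e_i$ are distinct, which excludes $s=1$. Thus $s\geq2$ and $|J|\geq3$. By the rules, some letter of $u_J$ leaves the gap within two steps, and it never comes back. After $s$ steps the letters occupy consecutive non-fixed places, so all of them have left the gap. Only one letter leaves in each step, and hence $s\geq|J|$, a contradiction.

Therefore, $J$ contains a fixed position, and $p=t\ell$ for an integer $t$. Moreover, $J$ contains the first or the last position of a gap. The letter at this position moves in the first step, so it must travel a non-zero multiple of $\ell$ places to reach its copy. This takes at least $\ell/2$ steps, and thus $p\geq(d-1)\ell/2$.
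\end{proof}

\section{An explicit construction of threshold sequences}\label{S_explicit}

We will construct $\ell$-regular threshold sequences with one switch in each period. The letters at non-fixed positions will be governed by an auxiliary sequence $\yy$ over $n$ letters. This sequence is built from a periodic sequence $\kk$, which excludes repetitions with moderate periods, and a binary sequence $\cc$, which excludes those with long periods.

\begin{nota}\label{N_param}
We put $n=\lfloor\frac{2d+1}3\rfloor$, write $n-4=2a+3b$ with $a\in\{0,1,2\}$ and $b\in\N$, and put $g=a+b$. Then
\begin{equation}\label{E_param}
8\leq n\leq d-4,\qquad d-1\leq\tfrac{3n-1}2,\qquad 2\leq g<\tfrac n3,\qquad d-1\leq7g.
\end{equation}
For the last inequality, note that $n\leq3g+4$, so $d-1\leq\lfloor(9g+11)/2\rfloor\leq7g$.
\end{nota}

Let $K_0,K_1,\ldots,K_{19}$ be the following twenty distinct words, read line by line:
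$$
\begin{array}{ccccc}
1234&2341&3412&4123&1243\\
2413&4132&1324&3241&2431\\
4321&3214&2143&1432&4312\\
3142&1423&4231&2314&3124
\end{array}
$$
We put $K_{r+20}=K_r$ and $\kk=K_0K_1K_2\cdots$. If $K_r=wxyz$, then $K_{r+1}$ is $xyzw$ or $xywz$. The word $K_{r+5}$ is the image of $K_r$ under the permutation $1\mapsto2\mapsto4\mapsto3\mapsto1$.

\begin{lem}\label{L_clock}
A match with the period $4j$ in $\kk$ has length at most $1$ if $j=2$, and at most $2$ if $j\in\{3,4,5\}$.
\end{lem}

\begin{proof}
The set of positions at which $K_r$ and $K_{r+j}$ agree depends only on $j$ and $r\bmod5$:
$$
\begin{array}{c|ccccc}
&r=0&r=1&r=2&r=3&r=4\\ \hline
j=2&\emptyset&\emptyset&\emptyset&\{4\}&\emptyset\\
j=3&\emptyset&\{3\}&\{2,3\}&\{1,2\}&\{1\}\\
j=4&\{1,2\}&\{1\}&\{4\}&\{3\}&\{2,3\}\\
j=5&\emptyset&\emptyset&\emptyset&\emptyset&\emptyset
\end{array}
$$
A set containing $4$ is never followed by a set containing $1$, so no match meets two of the words $K_r$.
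\end{proof}

Next, we define $\cc=c_0c_1c_2\cdots$ over $\{0,1\}$. The terms $c_0,c_5,c_{10},\ldots$ are arbitrary, and we call them the \emph{free bits}. The remaining positions are numbered by $m=1,2,3,\ldots$, and the position with the number $m$ carries the letter
$$
\Bigl\lfloor\frac{m}{16g\cdot2^{\nu(m)}}\Bigr\rfloor\bmod2.
$$

\begin{lem}\label{L_bits}
For $j\geq1$, every match with the period $20gj$ in $\cc$ has length less than $\frac52j$.
\end{lem}

\begin{proof}
An interval of length $\lceil\frac52j\rceil$ contains at least $2j$ numbered positions. One of their numbers $m$ satisfies $\nu(m)=\nu(j)$. The translation by $20gj$ replaces $m$ with $m+16gj$. This preserves $\nu(m)$ and increases the integer part above by the odd number $j/2^{\nu(j)}$.
\end{proof}

We split an alphabet of $n$ letters into \emph{groups}: the \emph{clock} $\{1,2,3,4\}$, $a$ \emph{pairs}, and $b$ \emph{triples}. The sequence $\yy=Y_0Y_1Y_2\cdots$ is a concatenation of \emph{rounds}. Each round lists all $n$ letters group by group, starting with the clock, and the order of the groups is the same in all rounds. In the round $Y_r$, the clock is arranged as $K_r$. From one round to the next,
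\begin{center}
a pair $xy$ becomes $xy$ or $yx$, \qquad and a triple $xyz$ becomes $yzx$ or $yxz$.
\end{center}
In both cases, one option preserves the parity of the arrangement, viewed as a permutation, and the other one changes it. We number the pairs and triples by $i=0,1,\ldots,g-1$, and choose $Y_0$ and the options so that the group $i$ has the parity $c_{rg+i}$ in $Y_r$.

\begin{lem}\label{L_y}
The sequence $\yy$ has the following properties.
\begin{enumerate}
\item Consecutive occurrences of a letter are at a distance between $n-1$ and $n+3$.
\item A match with a period $t$ not divisible by $n$ has length at most $3$. If $n<t<2n-2$, it has length $1$.
\item The positions $i$ with $y_i=y_{i+n}$ lie in at most $\Phi=\frac{n-1+4a}3$ residue classes modulo $n$.
\item A match with a period $t\geq2n-2$ has length less than $n-3+\lfloor\frac t{d-1}\rfloor$.
\end{enumerate}
\end{lem}

\begin{proof}
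From one round to the next, a letter moves by at most one position to the left or by at most three positions to the right. This gives Item 1. It can stay only at the last position of the clock, at the last position of a triple, or in a pair. As $1+b+2a=\Phi$, Item 3 follows.

Suppose that a match has a period $t$ not divisible by $n$. Then $t\equiv\delta\pmod n$ for a unique $\delta$ with $0<|\delta|\leq3$. The match avoids the last positions of all groups if $\delta>0$, and their first positions if $\delta<0$. So its length is at most $3$. If $n<t<2n-2$ and $y_i=y_{i+t}$, then $i+t$ is the next occurrence of $y_i$, and the letter has moved to the right. Only the first letter of a group can do so. This proves Item 2.

To prove Item 4, put $k=\lfloor\frac t{d-1}\rfloor$ and suppose that $I$ is a match of length $n-3+k$. By Item 2, $t=jn$ with $j\geq2$, and \eqref{E_param} gives $k\geq\lfloor2j/3\rfloor$. The clock positions in $I$ form a match with the period $4j$ in $\kk$. There are at least $\min(k+1,4)$ of them, so Lemma~\ref{L_clock} excludes $j\leq5$. For $j\geq6$ we have $|I|\geq n+1$, and $I$ contains three clock positions of a single round $Y_r$. Hence $K_r=K_{r+j}$, i.e., $j=20j'$ for an integer $j'\geq 1$. In particular, $k\geq13$.

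Consider the pairs and triples whose second position lies in $I$. Each of them has at most one position outside $I$, so its arrangement is repeated $j$ rounds later. Thus $\cc$ has a match with the period $20gj'$ and the length
$$
\lambda\geq g\Bigl\lfloor\frac{n-3+k}n\Bigr\rfloor\geq\frac{g(k-2)}n>\frac{20gj'}{d-1}-\frac{3g}n>\frac{20}7j'-1.
$$
For $j'\geq3$ this gives $\lambda\geq\frac52j'$, and for $j'=2$ it gives $\lambda\geq5$. For $j'=1$, the first inequality gives $\lambda\geq3$: this is clear if $g\geq3$, and if $g=2$, then $n\leq10$ and the integer part is at least $2$. In each case we contradict Lemma~\ref{L_bits}.
\end{proof}

We are ready to define the sequences over $d$ letters. We let $\ell=d+1$, or $\ell=d-1$ provided $d\geq22$. In the latter case $n\geq15$.

By Item 1 of Lemma~\ref{L_y}, exactly two of the $n$ letters are missing from $y_{r+1}\cdots y_{r+n-2}$, and $y_{r+n-1}$ is one of them. We arrange these two letters into a word $B_rC_r$. The order in $B_0C_0$ is arbitrary, and $B_{r+1}C_{r+1}$ arises from $B_rC_r$ by replacing $y_{r+n-1}$ with $y_{r+1}$.

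Now we take $f=d-n$ new letters. For a word $v$ of length $\ell-f-2$, the \emph{frame} $\langle v\rangle$ is obtained by inserting the new letters into $v$, always in the same order and at the same places. They cut $v$ into $f+1$ pieces. We require the first and the last piece to have length $1$, and the others to have length $1$ or $2$. This is possible since $f+1\leq|v|\leq2f$. For $d=17$, we choose the lengths $1,2,1,2,1,2,1$. Finally, we put $\uu=R_0R_1R_2\cdots$, where the \emph{rows} $R_r$ are the words of length $\ell$ given by
\begin{equation}\label{E_rows}
R_r=\begin{cases}
\langle y_ry_{r+1}\cdots y_{r+n-2}\rangle\,B_rC_r&\text{if }\ell=d+1,\\
\langle y_{r+n-3}y_{r+n-4}\cdots y_{r+1}\rangle\,B_rC_r&\text{if }\ell=d-1.
\end{cases}
\end{equation}
The positions of the letters $y_i$ displayed inside the frames are called \emph{stream positions}, and $i$ is their \emph{index}. The positions of $B_r$ and $C_r$ are called \emph{buffers}. A \emph{column} is a residue class of positions modulo $\ell$.

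\begin{exam}
Let $d=12$, so $n=8$. If all free bits are $0$, we may take $\yy=12345678\,23415678\,34125678\cdots$. With the new letters $\mathtt a,\mathtt b,\mathtt c,\mathtt d$, we get
$$
\uu=\mathtt{1a23b4c56d718}\ \ \mathtt{2a34b5c67d812}\ \ \mathtt{3a45b6c78d213}\ \ \mathtt{4a56b7c82d314}\cdots.
$$
\end{exam}

\begin{lem}\label{L_isregular}
The sequence $\uu$ given by \eqref{E_rows} is $\ell$-regular, and the new letters occupy its fixed positions.
\end{lem}

\begin{proof}
The new letters recur at the distance $\ell$. Let $\ell=d+1$. From one row to the next, a letter at a stream position other than the first one moves to the preceding stream column. It recurs at the distance $d-1$ if it passes a new letter, and at the distance $d$ otherwise. This produces the segments $({+}{-})$ and $({+}{-}0)$. There remain the last two positions of the frame in $R_r$, the two buffers, and the first position of $R_{r+1}$. They produce $({+}{-}0{+}{-})$ if $y_{r+n-1}=B_r$, and $({+}{-}{+}{-}0)$ if $y_{r+n-1}=C_r$.

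For $\ell=d-1$, the letters move through the stream columns to the right, which again produces the segments $({+}{-})$ and $({+}{-}0)$. The letter $y_{r+n-1}$ is missing from $R_{r+1}$ and starts $R_{r+2}$. The last five positions of $R_r$ then produce the same switches as above.
\end{proof}

\begin{thm}\label{T_explicit}
Let $d\geq12$ and $\ell=d+1$, or let $d\geq22$ and $\ell=d-1$. For every choice of the free bits, the sequence $\uu$ given by \eqref{E_rows} has no factor with an exponent greater than $\frac d{d-1}$.
\end{thm}

\begin{proof}
Suppose that $J$ is a forbidden match. By Lemmas~\ref{L_short} and~\ref{L_isregular}, its period is $t\ell$ with $t\geq\frac{d-1}2$. The inequality $|J|>t\ell/(d-1)$ gives
\begin{equation}\label{E_J}
|J|\geq t+2\ \text{ if }\ell=d+1,\qquad |J|\geq t+1\ \text{ if }\ell=d-1.
\end{equation}
The index $i$ of any stream position in $J$ satisfies $y_i=y_{i+t}$. There is such a position, so $t\geq n-1$. We treat four ranges of $t$, referring to the items of Lemma~\ref{L_y}.

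\medskip
\noindent\emph{Case $t\geq2n-2$.} Put $k=\lfloor\frac t{d-1}\rfloor\geq1$. Since $|J|>k\ell$, the match contains $k$ adjacent intervals of length $\ell$ which do not start in the last column. Consider one of them, starting in the row $R_r$. It contains both buffers of $R_r$. The indices of its stream positions include all of $r+1,\ldots,r+n-2$ if $\ell=d+1$, and all but one of them if $\ell=d-1$. Now the word
\begin{equation}\label{E_state}
y_{r+1}\cdots y_{r+n-2}B_rC_r
\end{equation}
is a permutation of the $n$ letters. It agrees with the corresponding word for $r+t$ in at least $n-1$ positions, and hence in all of them. Using the $k$ consecutive values of $r$, we obtain a match of length $n-3+k$ with the period $t$ in $\yy$. This contradicts Item 4.

\medskip
\noindent\emph{Case $n<t<2n-2$.} By \eqref{E_J}, $|J|\geq10$. So $J$ contains four consecutive positions of one frame, and at least two of them are stream positions. This contradicts Item 2.

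\medskip
\noindent\emph{Case $t=n-1$.} Suppose that $J$ contains both buffers of a row $R_r$, and let $x$ be the letter of $B_rC_r$ different from $y_{r+n-1}$. As $B_rC_r=B_{r+t}C_{r+t}$, the letter $x$ is missing from $y_{r+1}\cdots y_{r+2n-3}$. This contradicts Item 1, because $2n-3\geq n+3$. Thus $J$ does not contain two adjacent buffers. Since $|J|\geq9$, it contains eight consecutive positions of one frame. At least four of them are stream positions, which contradicts Item 2.

\medskip
\noindent\emph{Case $t=n$.} We shorten $J$ so that equality holds in \eqref{E_J}. Let $q$ be the number of stream positions in $J$. As $|J|\leq d-1$, they carry distinct letters. Their indices are therefore distinct, and they lie in an interval of length $n$. Item 3 gives $q\leq\Phi$.

The interval $J$ omits $\omega=\ell-|J|$ cyclically consecutive columns. Among any three consecutive columns there are at most two stream columns, so $J$ omits at most $(2\omega+2)/3$ of them.

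If $\ell=d-1$, then $\omega\leq\frac{n-3}2$ by \eqref{E_param}, and $q\geq n-3-\frac{n-1}3$. Together with $q\leq\Phi$, this yields $n\leq7+4a$. This is impossible, since $n\geq15$, and $a=2$ only for $n\equiv2\pmod3$.

If $\ell=d+1$, then $\omega\leq\frac{n-1}2$ and $q\geq n-1-\frac{n+1}3$, so $n\leq3+4a$. Thus $n\in\{8,11\}$, i.e., $d\in\{12,16,17\}$.
\begin{itemize}
\item Let $d\in\{16,17\}$. Then $\Phi=6$, and $\omega=4$ or $\omega=5$, respectively. At most three of the ten stream columns are omitted; for $d=17$ this follows from our choice of the pieces. Hence $q\geq7$, a contradiction.
\item Let $d=12$. Then $\Phi=5$ and $\omega=3$, so exactly two of the seven stream columns are omitted. Three consecutive columns that include a buffer contain only one stream column. Therefore, $J$ contains both buffers of some row $R_r$, together with five of the indices $r+1,\ldots,r+6$. As in the first case, the words \eqref{E_state} for $r$ and $r+n$ coincide. So $y_i=y_{i+n}$ for six consecutive $i$, which contradicts Item 3.\qedhere
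\end{itemize}
\end{proof}

The new letters have the frequency $1/\ell$ in $\uu$. Adding the cases $9\leq d\leq38$ proved by Rao \cite{Rao}, we obtain Ochem's conjecture for all alphabets with at least nine letters.

\begin{coro}\label{C_Ochem}
For every $d\geq9$, there is a threshold sequence over $d$ letters with a letter of frequency $\frac1{d+1}$, and there is one with a letter of frequency $\frac1{d-1}$.
\end{coro}

\section{The set of critical exponents over $d$ letters}\label{S_main}

We now combine the two parts of the paper.

\begin{thm}\label{T_main}
Let $d\geq2$. A real number $\alpha$ is the critical exponent of a sequence over $d$ letters if and only if $\alpha\geq\RT(d)$. For $d\geq3$, the sequence can be chosen to be uniformly recurrent and to contain all $d$ letters.
\end{thm}

\begin{proof}
The condition is necessary by the definition of $\RT(d)$. For $d=2$, it is sufficient by \cite{CuRa08}, the value $2$ being attained by the Thue--Morse sequence.

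Let $d\geq3$. There are exponentially many threshold words over $d$ letters. For $d\leq11$, this is Theorem~\ref{T_known}. For $d\geq12$, it follows from Theorem~\ref{T_explicit} with $\ell=d+1$. Indeed, the prefix of $\uu$ of length $rn\ell$ determines the first $r$ rounds of $\yy$, and hence at least $rg/5$ free bits.

For $\alpha>\RT(d)$, we apply Theorem~\ref{T_soft} with $\rho=\RT(d)$. For $\alpha=\RT(d)$, we take a uniformly recurrent sequence from the orbit closure of a threshold sequence. Finally, since $\RT(d)<\RT(d-1)$, every sufficiently long threshold word contains all $d$ letters. This applies in particular to the blocks $\psi(a)$ when $N$ is large.
\end{proof}

\begin{rem}
Uniform recurrence cannot be required for $d=2$. By the structure theorem of Karhum\"aki and Shallit \cite{KaSh}, a binary sequence with a critical exponent less than $\frac73$ contains all factors of the Thue--Morse sequence. If it is uniformly recurrent, its critical exponent is therefore $2$. In particular, the assumption of exponential growth in Theorem~\ref{T_soft} cannot be replaced by the existence of a $\rho^+$-free sequence.
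\end{rem}

\section{The growth rate of threshold words}\label{S_growth}

Let $\gamma_d$ denote the growth rate of the language of threshold words over $d$ letters. The construction of Section~\ref{S_explicit} has one switch in each period, and so it gives a lower bound on $\gamma_d$ which tends to $1$. For large $d$, we can fill almost the whole period with switches and choose their types almost freely. We count the admissible choices by the inductive method used by Kolpakov \cite{Ko} and Rosenfeld \cite{Ro}.

\begin{thm}\label{T_growth}
We have $\displaystyle\liminf_{d\to\infty}\gamma_d\geq2^{1/5}$.
\end{thm}

\begin{proof}
Fix $\beta\in(1,2)$ and let $d\geq23$ be so large that
\begin{equation}\label{E_tail}
\sum_{t\geq(d-1)/2}\beta^{1-\lfloor t/11\rfloor}\leq2-\beta.
\end{equation}
We cut the period $\ell=d+1$ into $q\geq(\ell-6)/5$ parts of length $5$, followed by at most two parts of length $2$ or $3$. Every choice of the types of the switches then gives a sequence $e_0e_1e_2\cdots$ starting with a switch. The mapping $i\mapsto i+e_i$ is a product of disjoint transpositions of adjacent integers. Hence $i\mapsto i+d+e_i$ is a bijection of $\N$ onto $[d,\infty)$. We fix $d$ distinct letters $u_0,\ldots,u_{d-1}$ and put $u_{i+d+e_i}=u_i$. The resulting sequence is $\ell$-regular.

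Let the switch number $s\geq1$ start at the position $i_s$, and put $m_s=i_s+d+2$. Then $m_{s+1}-m_s\leq11$. The types of the first $s-1$ switches determine $u_{[0,m_s)}$. The next letter $u_{m_s}$ equals $u_{i_s+3}$ or $u_{i_s+2}$ according to the type of the switch $s$, and these two letters are distinct. Let $W_s$ be the number of choices of the first $s$ types for which $u_{[0,m_{s+1})}$ is a threshold word. We have $W_0=1$, and we prove by induction that $W_s\geq\beta W_{s-1}$ for all $s\geq1$.

The choices counted by $W_{s-1}$ have $2W_{s-1}$ extensions. Consider an extension not counted by $W_s$. It produces a forbidden match $J$ with a period $p$ such that $J+p$ ends in $[m_s,m_{s+1})$. By Lemma~\ref{L_short}, $p=t\ell$ with $t\geq\frac{d-1}2$, and $|J|>t$. Since $p\geq m_1$, the interval $J+p$ contains $m_s,m_{s-1},\ldots,m_{s-c+1}$, where $c=\lfloor t/11\rfloor$ and $1\leq c\leq s$. The letters at these positions are copies of earlier letters. The extension is thus determined by $t$ and by its first $s-c$ types, which are counted by $W_{s-c}$. The induction hypothesis gives $W_{s-c}\leq\beta^{1-c}W_{s-1}$. Summing over $t$ and using \eqref{E_tail}, we get
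$$
W_s\geq2W_{s-1}-(2-\beta)W_{s-1}=\beta W_{s-1}.
$$
Hence there are at least $\beta^s$ threshold words of length $m_{s+1}=s\ell/q+O(d)$, and $\gamma_d\geq\beta^{q/\ell}$. It remains to let $d\to\infty$ and then $\beta\to2$.
\end{proof}

As $\gamma_d>1$ for each $d\geq3$ by the proof of Theorem~\ref{T_main}, the growth is uniform in the size of the alphabet.

\begin{coro}
There is a constant $\gamma>1$ such that, for all $d\geq3$ and all $m\in\N$, there are at least $\gamma^m$ threshold words of length $m$ over $d$ letters.
\end{coro}

\begin{rem}
Theorem~\ref{T_growth} leaves open whether $\gamma_d$ converges, as conjectured in \cite{ShGo}. Wider gaps between the fixed positions allow more choices and should improve the constant $2^{1/5}$. We do not know whether the bounds obtained in this way approach $\limsup\gamma_d$.
\end{rem}

\end{document}
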